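\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\it Proof of Theorem~#1.~~}}{\ \rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\def\Z{\mathbb Z}
\newcommand{\subgp}[1]{\langle{#1}\rangle}

\begin{document}
\title{A Matching Proof of the Structure Theorem\\ for Small Sum Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hamidoune's description of the finite subsets $S,T$
of an abelian group with $S+T$ aperiodic and $|S+T|\le |S|+|T|$. Only Kneser's
Theorem and K\"onig's Matching Theorem are assumed.
\end{abstract}

\section{Introduction}

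Let $S,T$ be finite subsets of an abelian group $G$. Suppose first that $|G|$
is prime, and leave aside the cases where $S$, $T$ or the complement of $S+T$
is very small. If $|S+T|=|S|+|T|-1$, both sets are arithmetic progressions, by
Vosper's Theorem \cite{vosper}. If $|S+T|=|S|+|T|$, each is a progression with
at most one term missing, by a result of Hamidoune and R\o dseth \cite{hr}.

For arbitrary $G$, the first equation was solved by Kemperman \cite{kemp} (see
also Lev \cite{lev}) and the second by Grynkiewicz \cite{gryn}. Other proofs
of Kemperman's result are due to Hamidoune \cite{hyper} and to Boothby, DeVos
and Montejano \cite{bdm}. Hamidoune's $(n-3)$--Structure Theorem \cite{ham}
covers both equations. It also identifies the subgroup in the description and
shows when the images in the quotient are progressions. Our purpose is to give
a simpler proof of this theorem. We begin with the terminology.

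A subset $X$ is {\em generating} if $\subgp{X-X}=G$. Its {\em period} is the
subgroup $\{g:X+g=X\}$, and $X$ is {\em aperiodic} if this subgroup is zero.
Deleting at most $j$ terms from an arithmetic progression with difference $r$
gives an {\em $(r,-j)$--progression}, also called a {\em near-progression} if
$j=1$.

Given a subgroup $H$, we write $\bar X$ for the image of $X$ in $G/H$. The
{\em components} of $X$ are its nonempty intersections with $H$--cosets, and
its {\em holes} are the elements of $(X+H)\setminus X$. We call $X$ an {\em
$H$--progression} if $\bar X$ is a progression, and we then number the
components in the order of this progression.

For a finite generating set $A$, put
$$\kappa_k(A)=\min\{|A+X|-|X| \ :\ k\le |X|<\infty,\ |G\setminus(A+X)|\ge k\},$$
provided there is such an $X$. We write $\kappa=\kappa_2$. The sets attaining
$\kappa(A)$ are the {\em fragments} of $A$. If some subgroup is a fragment,
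$A$ is {\em degenerate}, and the maximal such subgroups are its {\em
hyper-atoms}.

Let $S=S_0\cup\dots\cup S_u$ and $T=T_0\cup\dots\cup T_t$ be $H$--progressions
with a common difference, each with exactly $|H|$ holes. They form an {\em
$H$--essential pair} in each of the following cases:
\begin{itemize}
\item[(E1)] $|H|=2$ and $|S_0|=|S_u|=|T_0|=|T_t|=1$.
\item[(E2)] $|S_u|=|T_t|=1$, $|S_{u-1}|=|T_{t-1}|=|H|-1$ and
$T_{t-1}+S_u=T_t+S_{u-1}$.
\item[(E3)] $H=K_0\oplus K_1$ with $|K_0|=|K_1|=2$, the sets $S_0,T_0$ are
$K_0$--cosets, and $S_u,T_t$ are $K_1$--cosets.
\end{itemize}

\begin{theorem}[The $(n-3)$--Structure Theorem]\label{main}
Let $\mu\in\{0,1\}$ and let $S,T$ be finite subsets of an abelian group $G$
generated by $(S-S)\cup(T-T)$. Assume that $3-\mu\le|S|\le|T|$, that $S+T$ is
aperiodic and that
$$|S+T|=|S|+|T|-\mu\le|G|-3+\mu.$$
Let $U$ be the smaller of $S$ and $G\setminus(S+T)$, with $U=S$ in case of a
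tie. Then one of the following holds:
\begin{itemize}
\item[(i)] $\mu=0$, $|S|=3$, and $T=a+S$ or $T=G\setminus(-a-S-S)$ for some $a$.
\item[(ii)] $S$ and $T$ are $(r,\mu-1)$--progressions for some $r$.
\item[(iii)] $\mu=0$ and $\{S,T\}$ is $H$--essential, where $H$ is a
hyper-atom of $U$.
\item[(iv)] There are a finite subgroup $\{0\}\ne H\ne G$ and components $S_u$
of $S$ and $T_t$ of $T$ such that the other components of $S$ and $T$ have
altogether $\nu\le1-\mu$ holes, and
\begin{equation}\label{pair}
|S_u+T_t|=|S_u|+|T_t|-\nu-\mu,\qquad |\bar S+\bar T|=|\bar S|+|\bar T|-1.
\end{equation}
Either $H=\subgp{U-U}$, so that $|\bar S|=1$ or $\bar S+\bar T=G/H$; or $H$ is
a hyper-atom of $U$, and $S,T$ are $H$--progressions with a common difference
and with last components $S_u,T_t$.
\end{itemize}
\end{theorem}

In \cite{ham} the last hypothesis reads $|S+T|\le|G|-3-\mu$, and $H$ is
identified only for $|G|\ne12$. The two theorems announced in the introduction
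of \cite{ham} are obtained on the way.

\begin{theorem}[The $\frac{2n}3$--Theorem]\label{twothird}
Let $\mu\in\{0,1\}$ and let $H$ be a hyper-atom of a finite generating set
$S$. Let $T$ be finite with $|T|\ge\max(4-2\mu,|S|)$. Assume that $S+T$ is
aperiodic and that $|S+T|=|S|+|T|-\mu\le\frac{2|G|+2\mu}3$. Then one of the
following holds:
\begin{itemize}
\item[(i)] $\mu=0$ and $|G|=3|S|=3|T|=4\kappa(T)=12$.
\item[(ii)] $\mu=0$ and $\{S,T\}$ is $H$--essential.
\item[(iii)] $S$ and $T$ are $H$--progressions with a common difference. The
components other than the last ones $S_u,T_t$ have altogether $\nu\le1-\mu$
holes, (\ref{pair}) holds, and $|T+H|-|T|\le|H|-\mu$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{near}
Let $\mu\in\{0,1\}$ and let $S$ be a finite non-degenerate generating set with
$3\le|S|\le\frac{|G|+5\mu-4}2$ and $\kappa_{3-\mu}(S)\le|S|-\mu$. If $\mu=0$
and $|S|=3$, assume also that $\kappa_4(S)\le3$. Then $S$ is an
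$(r,\mu-1)$--progression for some $r$.
\end{theorem}

We keep Hamidoune's division into a degenerate and a non-degenerate case, and
his use of minimal fragments. From \cite{bdm} we take the language of trios,
which puts $S$, $T$ and the complement of $S+T$ on the same footing. The main
new step concerns the degenerate case. We join a component of one set to a
component of another when they can be completed to a zero sum modulo $H$. By
K\"onig's Theorem, the unused room along a maximum matching satisfies an exact
identity, (\ref{loss}) below. The progression structure and the essential
pairs both follow from it: the graph turns out to consist of one edge, two
disjoint edges, or a path with three edges. Matchings also occur in
\cite{ham}, through the strong isoperimetric property \cite{iso}, where they
serve to find components of $S+T$ outside $T+H$.

Section 2 contains the tools. Sections 3 and 4 treat the degenerate case and
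prove Theorem \ref{twothird}. Section 5 treats the non-degenerate case by a
single induction and proves Theorem \ref{near}. Theorem \ref{main} is deduced
in Section 6.

Everything except Theorems \ref{kneser} and \ref{konig} is proved here. In
particular we do not assume Kemperman's Theorem, the description of
$2$--atoms or the strong isoperimetric property.

\section{Some tools}

\subsection{Preliminaries}

\begin{theirtheorem}[Kneser, see \cite{tv}]\label{kneser}
Let $X,Y$ be finite nonempty subsets of an abelian group and let $K$ be the
period of $X+Y$. Then $|X+Y|\ge|X+K|+|Y+K|-|K|$.
\end{theirtheorem}

\begin{theirtheorem}[K\"onig, see \cite{diestel}]\label{konig}
Let $M$ be a maximum matching in a bipartite graph with finitely many edges.
Then some set of $|M|$ vertices meets every edge.
\end{theirtheorem}

Two elementary facts are used without reference. If $X$ and $Y$ lie in cosets
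of a finite subgroup $H$ and $|X|+|Y|>|H|$, then $X+Y$ is a whole coset. If
$|X+Y|=|X|$, then the period of $X$ contains $Y-Y$; if also $|Y|=|X|$, then
$X$ and $Y$ are cosets of the same subgroup.

Put $n=|G|$. If $G$ is infinite, we treat $n$ as an indeterminate larger than
every integer and put $|X|=n-|G\setminus X|$ for a cofinite set $X$.
Cardinality remains additive and invariant under translation. For a finite
subgroup $H$ we write $h=|H|$, $Q=G/H$ and $q=n/h$. The component of $X$ in
the coset $x\in\bar X$ is denoted by $X_x$.

\subsection{Trios}

A {\em trio} is a triple $(A,B,C)$ of nonempty sets with $0\notin A+B+C$, two
of them finite and the remaining one with finite complement. Its {\em
deficiency} is
$$\delta=|A|+|B|+|C|-n.$$
Since $A+B$ misses $-C$, we have $|A+B|\le|A|+|B|-\delta$. The members may be
permuted, or translated by three elements with sum $0$. If $A,B$ are finite and
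nonempty and $A+B\ne G$, then {\em the trio of $A,B$} is
$(A,B,-(G\setminus(A+B)))$. Its deficiency is $|A|+|B|-|A+B|$.

We call a trio {\em primitive} if $A+B+C$ meets every nonzero subgroup. The
members of a primitive trio and their pairwise sums are aperiodic, so that
$\delta\le1$ by Kneser's Theorem. Conversely, the trio of $A,B$ is primitive if
$A+B$ is aperiodic: if $A+B+C$ misses a subgroup $K$, then $A+B+K$ misses $-C$
and hence equals $A+B$.

Let $H$ be a finite subgroup with $\{0\}\ne H\ne G$. A trio is {\em
$H$--simple} if $|\bar A|+|\bar B|+|\bar C|\le q+2$ and the equation $x+y+z=0$
has exactly one solution in $\bar A\times\bar B\times\bar C$. The components
$A_x,B_y,C_z$ are then called {\em distinguished}.

\begin{lemma}\label{simple}
In a primitive $H$--simple trio with $\delta\ge0$, the undistinguished
components have altogether $\nu\le1-\delta$ holes. If it is the trio of $S,T$,
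then the distinguished components of $S$ and $T$ satisfy (\ref{pair}), with
$\mu=\delta$.
\end{lemma}

\begin{proof}
We may take $x=y=z=0$. Then $(A+B+C)\cap H=A_0+B_0+C_0$, so $(A_0,B_0,C_0)$ is
a primitive trio in $H$. Let $\delta_0\le1$ be its deficiency. Counting
elements gives
$$\delta=\delta_0-\nu-h(q+2-|\bar A|-|\bar B|-|\bar C|).$$
Hence $\nu\le1-\delta$ and $|\bar A|+|\bar B|+|\bar C|=q+2$.

Suppose that $(S,T,C)$ is the trio of $S,T$. Then $S+T$ consists of $S_0+T_0$
and of $q-|\bar C|=|\bar S|+|\bar T|-2$ whole cosets, and all the $\nu$ holes
belong to $S$ and $T$. This gives (\ref{pair}).
\end{proof}

The next argument is standard; it rests on a bound of Olson \cite{olson}.

\begin{lemma}\label{nongen}
Let $(A,B,C)$ be a primitive trio with $\delta\ge0$, $A,B$ finite and
$|A|\ge3-\delta$. Assume that $G$ is finite or generated by $(A-A)\cup(B-B)$.
If $H=\subgp{A-A}\ne G$, then $H$ is finite and the trio is $H$--simple.
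\end{lemma}

\begin{proof}
We may take $A\subset H$. Call a component $Y$ of $B$ short if $A+Y$ is not a
whole coset. The period $K$ of $A+Y$ is then a proper subgroup of $H$, so
$|A+K|\ge2|K|$ and
$$|A+Y|-|Y|\ge|A+K|-|K|\ge|A|/2.$$
Equality throughout makes $A$ a union of two $K$--cosets, whence $K=\{0\}$,
$|A|=2$ and $\delta=1$. In all cases $|A+Y|-|Y|>(|A|-\delta)/2$. As
$|A+B|-|B|\le|A|-\delta$, at most one component is short.

If $H$ were infinite, every component would be short, giving $B-B\subset H$
and $H=G$. So $H$ is finite. The set $\bar B\cap-\bar C$ is nonempty by
primitivity, and its elements give short components. Hence it is a singleton,
and $|\bar B|+|\bar C|\le q+1$.
\end{proof}

A version of the following lemma appears in \cite{hsz}.

\begin{lemma}\label{gaps}
Let $(A,B,C)$ be a primitive trio with $\delta\ge0$, $B$ finite and
$3-\delta\le|A|\le\min(|B|,|C|)$. If $A$ is a generating
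$(r,\delta-1)$--progression, then $B$ is an $(r,\delta-1)$--progression.
\end{lemma}

\begin{proof}
Identify $G$ with $\Z$ or $\Z/n\Z$ so that $r=1$, and put $k=|A|$. A {\em gap}
is a maximal nonempty interval $b+1,b+2,\dots$ outside $B$, with $b\in B$. In
$\Z$ one gap is infinite. Call the points of $A+B$ {\em covered}. With
$0\in A$, the gaps contain at most $k-\delta$ covered points.

Suppose that $A=[0,k-1]$. A gap of length $\ell$ has $\min(\ell,k-1)$ covered
points, and some gap has length at least $k$. So either there is no other gap,
or $\delta=0$ and there is just one other, of length $1$.

Otherwise $\delta=0$ and, changing $r$ to $-r$ if necessary,
$A=[0,k]\setminus\{j\}$ with $2\le j<k$. Among the first $k$ points of the gap
after $b$, only $b+j$ can be uncovered. If this happens, call the gap {\em
defective}; then $b-1\notin B$, since $j+1\in A$. The first point of every gap
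is covered.

If every gap has length less than $k$, then there are at least $|C|\ge k$
defective gaps. Hence every gap is defective and has one covered point, so has
length $2$. Then $B+3=B$, a contradiction.

So some gap has length at least $k$, and it has at least $k-1$ covered points.
If there is another gap, then there is only one, it has one covered point, and
the long gap is defective. The second gap has length $1$, since otherwise it
is defective too and $|B|=2$.
\end{proof}

\subsection{Fragments}

Let $A$ be a finite generating set. Every trio $(A,X,Y)$ with $|X|,|Y|\ge2$
satisfies
\begin{equation}\label{iso}
|X|+|Y|\le n-\kappa(A).
\end{equation}
In case of equality, each of $X,Y$ is a fragment if it is finite. The
following facts belong to the isoperimetric method \cite{iso,hsz}. For (ii) we
use Kemperman's transform.

\begin{lemma}\label{frag}
Let $X$ be a fragment of a non-degenerate set $A$, and let $(A,X,Y)$ be the
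trio of $A,X$.
\begin{itemize}
\item[(i)] This trio is primitive. In particular $\kappa(A)\ge|A|-1$.
\item[(ii)] If $|X|\le|Y|$, $d\ne0$ and $|X\cap(X+d)|\ge2$, then $X\cap(X+d)$
is a fragment smaller than $X$.
\item[(iii)] If $|X|\ge3$ and $a+x$ has a unique expression in $A+X$, then
$X\setminus\{x\}$ is a fragment.
\end{itemize}
\end{lemma}

\begin{proof}
By Kneser's Theorem, a nonzero period of $A+X$ would be a fragment. This
proves (i), and (iii) is immediate. For (ii), consider the trios
$$(A,\ X\cap(X+d),\ Y\cup(Y-d))\quad\mbox{and}\quad(A,\ X\cup(X+d),\ Y\cap(Y-d)).$$
Inequality (\ref{iso}) for the first gives
$|Y\cap(Y-d)|\ge|Y|-|X|+|X\cap(X+d)|\ge2$, so (\ref{iso}) applies to the second
as well. The four new sets have total size $2(|X|+|Y|)$. Hence equality holds
for both trios. Finally $X+d\ne X$ by (i).
\end{proof}

The next result is due to Hamidoune \cite{vosperprop}. We give a direct proof
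with Dyson's transform.

\begin{proposition}\label{vos}
Let $A$ be a finite non-degenerate generating set with $2|A|\le n+1$ and
$\kappa(A)<|A|$. Then $A$ is a progression.
\end{proposition}

\begin{proof}
We have $\kappa(A)=|A|-1$, so (\ref{iso}) also holds when $X$ or $Y$ is a
singleton. Let $X$ be a smallest fragment and let $(A,X,Y)$ be the trio of
$A,X$. Then $|X|\le|Y|$. By Lemma \ref{frag}, $|X\cap(X+d)|\le1$ for all
$d\ne0$, and hence $|X+X|=|X|(|X|+1)/2$.

Take distinct $x,x'\in X$ and put $E=(Y-x)\cap(Y-x')$. The set $Y+\{x,x'\}$
misses $-A$, so its size is at most $n-|A|=|X|+|Y|-1$. Thus
$|E|\ge|Y|-|X|+1\ge1$. For $e\in E$, the trio $(A,\,X\cap(Y-e),\,(X+e)\cup Y)$
gives equality in (\ref{iso}), and the minimality of $X$ forces
$X+e\subset Y$. Therefore $(A,X+X,E)$ is a trio. Now (\ref{iso}) gives
$|X+X|\le2|X|-1$, whence $|X|=2$.

So $|A+\{0,d\}|=|A|+1$ for some $d$, and $A$ consists of one progression with
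difference $d$ and some whole cosets of $K=\subgp d$. If there is such a coset,
then $K$ is finite and proper, and $|A+K|\le|A|+|K|-1<n$. This makes $K$ a
fragment, a contradiction.
\end{proof}

\section{Modular progressions}

In this section and the next we work under the following hypothesis.
\begin{itemize}
\item[(D)] $(A,B,C)$ is a primitive trio with $\delta\ge0$, the set $A$ is
finite and generating, $H$ is a hyper-atom of $A$, $|A|\ge3$ and
$|B|,|C|\ge|A|-\delta$.
\end{itemize}
It is symmetric in $B$ and $C$. Put $m=|\bar A|\ge2$. For $x\in\bar A$ put
$\eta_x=h-|A_x|$, and let $\theta=h-\sum_x\eta_x$. We have
$$|A|-\theta=(m-1)h=\kappa(A)\le|A|-\delta.$$
Since the three members are aperiodic, it follows that
\begin{equation}\label{basic}
\delta\le\theta<h,\qquad|\bar B|,|\bar C|\ge m,\qquad q\ge3(m-1),\qquad
|B|+2|C|\ge n.
\end{equation}
Applying the definition of $\kappa(A)$ to inverse images, we get
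\begin{equation}\label{cd}
|\bar A+X|\ge\min(q,|X|+m-1)\quad\mbox{for finite nonempty }X\subset Q.
\end{equation}

Let $\Gamma$ be the bipartite graph with sides $\bar B$ and $\bar C$ in which
$y$ and $z$ are joined by an edge of {\em color} $x\in\bar A$ when $x+y+z=0$.
Adjacent edges have distinct colors. Give the vertices the {\em weights}
$b(y)=|B_y|$ and $c(z)=|C_z|$, and extend $b,c$ by zero to $Q$. An edge $yz$ of
color $x$ satisfies
\begin{equation}\label{edge}
|A_x+B_y|\le h-c(z),\qquad\mbox{hence}\qquad b(y)+c(z)\le h,\quad
b(y),c(z)\le\eta_x.
\end{equation}
In this section we translate so that $0\in\bar A$ and $A_0$ is a largest
component of $A$. We first show that neither side of $\Gamma$ is too large.

\begin{lemma}\label{room}
Under (D) we have $|\bar B|,|\bar C|\le q-m+1$, unless
\begin{itemize}
\item[(X)] $\delta=0$, $|A|=|B|=|C|\in\{3,4\}$, and $B,C$ are generating
progressions.
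\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|\bar B|\ge q-m+2$. Then $C$ is finite. Every $z\in\bar C$ meets
two colors, so $c(z)\le h/2$. Observe also that
\begin{equation}\label{transl}
A+B\ne A_0+B\quad\mbox{if }A_x=A_0+g\mbox{ for some }x\ne0,
\end{equation}
since otherwise $A+B+g=A_x+B\subset A+B$, and $A+B$ would be periodic.

\medskip
{\bf Case 1.} $m\ge3$.

Here $\eta_0\le h/3$. For every $z\in Q$ we have $b(-z)+2c(z)\le h$: this is
clear if one term vanishes, and follows from (\ref{edge}) otherwise. Summing
gives $|B|+2|C|\le n$, so by (\ref{basic}) equality holds for every $z$.

If $\eta_0<h/3$, then $-\bar C$ misses $\bar B$, and $|\bar C|\le m-2$,
contrary to (\ref{basic}). So every $\eta_x$ equals $h/3$, and
$(b(-z),c(z))$ is always $(h,0)$ or $(h/3,h/3)$. Hence $\bar B=Q$. By
(\ref{edge}), $\bar C+\bar A\subset\bar C$, so $\bar C=Q$. Now all the
components of $A$ and of $A+B$ have size $2h/3$. Thus $A+B=A_x+B$ for every
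$x$, and the $A_x$ are translates of each other, contrary to (\ref{transl}).

\medskip
From now on $m=2$ and $\bar B=Q$. Write $\bar A=\{0,1\}$, where $1$ generates
$Q$.

\medskip
{\bf Case 2.} $A=A_0+\{0,g\}$ and $|A_0|=h/2$.

Then $\delta=0$, $h\ge4$ and $A_0$ is aperiodic. We have $|\bar C|\ge3$.
Otherwise $\bar C$ consists of two vertices of weight $h/2$. They have at least
three neighbors, all of weight $1$ by (\ref{edge}), and so
$3(h-1)\le n-|B|=2h$, which is false.

Put $\lambda=\min(h/2-1,h/3)$. If a nonempty $X$ lies in an $H$--coset and
$|A_0+X|<h$, then $|A_0+X|\ge|X|+\lambda$. Indeed, let $K$ be the period of
$A_0+X$, so that $|A_0+X|-|X|\ge|A_0+K|-|K|$. For $K=\{0\}$ this is $h/2-1$.
Otherwise $h/2<|A_0+K|<h$, the index $i$ of $K$ in $H$ is at least $3$, and
$|A_0+K|-|K|\ge\lfloor i/2\rfloor h/i\ge h/3$.

Apply this to the components of $B'=B+\{0,g\}$:
$$|B|+h\ge|A_0+B'|\ge|B'|+\lambda|\bar C|\ge|B|+1+3\lambda.$$
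Hence $h=4$, $|\bar C|=3$ and $|B'|=|B|+1$. In the sum
$\sum_z(h-b(-z)-c(z))=4$, no term is negative and each $z\in\bar C$ contributes
at least $1$. A $z\notin\bar C$ with $z-1\in\bar C$ would contribute at least
$2$, by (\ref{edge}). So $\bar C=Q$, $n=12$ and $|B|=|C|=4$.

The order of $g$ is a multiple of $q=3$. It is not $3$, since $\subgp g$ would
then give $\kappa(A)\le3$. So $|B'|=|B|+1$ shows that $B$ is a progression with
difference $g$. The order is not $6$, since $A$ is generating and we would get
$|A+B|=2|B'|=10$. Thus $B$ is generating. As $\bar C=Q$, the same applies to
$C$, and (X) holds.

\medskip
{\bf Case 3.} $A$ is not of this form.

By (\ref{edge}), a vertex of weight $h/2$ meeting both colors would put us in
Case 2. So $c(z)<h/2$ for all $z$. For every $y\in Q$,
\begin{equation}\label{star}
b(y)+c(-y)+c(-y-1)\le h.
\end{equation}
This is clear if $b(y)=1$. Otherwise it follows from
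$$b(y)+\kappa(A)\le|A+B_y|\le2h-c(-y)-c(-y-1).$$
Summing and using (\ref{basic}), we see that (\ref{star}) is always an
equality. If $c(-y)>0$, then $b(y)\le\eta_0\le h/2$, so $c(-y-1)>0$. Hence
$\bar C=Q$, and the same conclusions hold with $B$ and $C$ exchanged. Thus
$|B|=|C|=n/3$ and $\Gamma$ is a cycle. All weights are less than $h/2$, and any
three consecutive weights have sum $h$.

If $b(y)\ge2$, equality in (\ref{star}) means that $A_x+B_y$ is the complement
of $-C_z$ in its coset, for both edges $yz$ at $y$. So the period of $B_y$ is
contained in the periods of the neighboring components. This is trivially true
if $b(y)=1$, and it holds for $C$ too. All these periods are therefore equal,
and hence zero. By Kneser's Theorem, $|A_0|+b(y)+c(-y)\le h+1$ for every $y$.
Averaging over $y$ gives
$$\max(2,h/2)\le|A_0|\le h/3+1.$$
Thus $h\in\{3,4,6\}$. Three weights less than $2$ cannot have sum $4$, so
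$h\ne4$.

If $h=6$, then $|A_0|=|A_1|=3$ and every weight is $2$. So there is a $d\in H$
with $|A_x+\{0,d\}|=4$ for $x=0,1$, and $2d\ne0$. This equality is impossible
for $d$ of order $3$. Hence $A_0$ and $A_1$ are progressions with difference
$d$, and we are in Case 2.

If $h=3$, then $|A_0|=2$, every weight is $1$, and $A+B=A_0+B$. By
(\ref{transl}), $|A_1|=1$. Hence $\delta=0$ and $n=9$. The three differences
$B_{y+1}-B_y$ lie in the two-element set $A_1-A_0$. Two of them are equal, so
$B$ is a progression, and it is generating because it is aperiodic. The same
applies to $C$, and (X) holds.
\end{proof}

Assume now that (X) fails, and fix a maximum matching $M$ of $\Gamma$. A {\em
block} is an edge of $M$ or an unmatched vertex. The {\em loss} of a block is
$h$ minus its total weight. It is nonnegative by (\ref{edge}).

\begin{lemma}\label{match}
There are exactly $q-m+1$ blocks, and
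\begin{equation}\label{loss}
\mbox{the sum of their losses is }\theta-\delta.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] Every unmatched vertex is isolated.
\item[(ii)] Let $yz\notin M$ be an edge of color $x'$, and let
$yz',y'z\in M$. Then $\theta=\delta=0$, and these two edges have the same color
$x$. We have
$$|A_x|=b(y)=c(z)=1,\qquad|A_{x'}|=b(y')=c(z')=h-1.$$
The other components of $A$ are whole cosets, so that only the colors $x,x'$
occur in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of blocks is $N=|\bar B|+|\bar C|-|M|$. By K\"onig's Theorem there
are $Y\subset\bar B$ and $Z\subset\bar C$ with $|Y|+|Z|=N$ and no edge between
them. This means that $\bar A+Y$ misses $-Z$. Therefore $N\le q-m+1$, by
(\ref{cd}) if both sets are nonempty and by Lemma \ref{room} otherwise. The
total loss is
$$Nh-|B|-|C|=(N-(q-m+1))h+\theta-\delta.$$
It is nonnegative and $\theta<h$. Hence $N=q-m+1$, and (\ref{loss}) follows.

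Suppose that an unmatched vertex lies on an edge of color $x$. The other end
is matched by an edge of color $x'\ne x$, and $\eta_{x'}>0$ by (\ref{edge}).
The loss of our vertex is at least $h-\eta_x>\theta$, contrary to
(\ref{loss}). This proves (i).

For (ii), let $x$ be the color of $yz'$. Since $b(y)\le\eta_{x'}$ and
$c(z')\le\eta_x$, the loss of $yz'$ is at least
$h-\eta_x-\eta_{x'}\ge\theta$. Likewise the loss of $y'z$ is at least
$\theta$. By (\ref{loss}), $\theta=\delta=0$ and these inequalities are
equalities. So $\eta_x+\eta_{x'}=h$, no other color occurs, and
$$b(y)=c(z)=|A_x|,\qquad b(y')=c(z')=|A_{x'}|.$$
By (\ref{edge}), $|A_x+B_y|=|A_x|=|B_y|$ and $|A_{x'}+B_y|=|A_{x'}|$. The first
relation makes $A_x$ and $B_y$ cosets of a subgroup $K$. The second gives
$A_{x'}+K=A_{x'}$. Thus $A+K=A$, and $K=\{0\}$.
\end{proof}

\begin{proposition}\label{modular}
Assume (D), with $B$ finite, and suppose that (X) fails. Then $\bar A$ and
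$\bar B$ are progressions with a common difference,
$|\bar A+\bar B|=|\bar B|+m-1$, and $\bar C$ contains every element outside
$-(\bar A+\bar B)$.
\end{proposition}

\begin{proof}
By Lemma \ref{match}, $\bar C$ has $|\bar C|-|M|=q-m+1-|\bar B|$ isolated
vertices. They lie outside $-(\bar A+\bar B)$. Together with (\ref{cd}), this
gives the last two assertions. Similarly $|\bar A+\bar C|=|\bar C|+m-1$ if $C$
is finite. For $m=2$ the first assertion follows at once.

Let $m\ge3$. An edge of color $0$ would force $\eta_x>0$ for all $x$. By Lemma
\ref{match} it would belong to $M$, with loss at least $h-2\eta_0>\theta$. So
there is no such edge, and $|\bar B|+|\bar C|\le q$.

By the maximality of $H$, no finite nonzero subgroup $L$ of $Q$ satisfies
$|\bar A+L|=|L|+m-1<q$. If $q>6$, the smaller set $X$ among $\bar B,\bar C$
satisfies $|\bar A+X|=|X|+m-1\le q/2+q/3<q-1$. Thus $\kappa(\bar A)=m-1$ and
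$\bar A$ is non-degenerate. By Proposition \ref{vos} it is a progression.
Otherwise $q=6$ and $m=3$. Then $\bar A$ is a generating set containing no
coset of order $2$, and again it is a progression.

Finally $|\bar B|\le q-m$, so $\bar A+\bar B\ne Q$. The set $\bar A$ is a
translate of a sum of $m-1$ copies of $\{0,d\}$, where $d$ generates $Q$. When
these are added to $\bar B$ in turn, each contributes at least one new element,
hence exactly one. So $\bar B$ is a progression with difference $d$.
\end{proof}

\section{The $\frac{2n}3$--Theorem}

Adapting a term of \cite{bdm}, we call an $H$--simple trio an {\em $H$--chord}
if its finite members are $H$--progressions with a common difference whose last
components are the distinguished ones. A trio is {\em $H$--essential} if
$\delta=0$ and any two finite members form an $H$--essential pair.

\begin{proposition}\label{degenerate}
Under (D), either (X) holds, or the trio is an $H$--chord, or it is
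$H$--essential.
\end{proposition}

\begin{proof}
Suppose that (X) fails, and take $B$ finite. By Proposition \ref{modular}, we
may translate and identify $Q$ with $\Z$ or $\Z/q\Z$ so that $\bar A=[0,u]$ and
$\bar B=[0,t]$, where $u,t\ge1$ and $u+t<q$. We are free to reverse both
progressions. Put
$$W=\{k\in[0,u+t]:-k\in\bar C\}.$$
This set is nonempty by primitivity. If $G$ is finite, then
$\bar C=[1,q-u-t-1]\cup(-W)$. The edges of $\Gamma$ correspond to the pairs
$(i,j)\in[0,u]\times[0,t]$ with $i+j\in W$. The edge $(i,j)$ has color $i$ and
joins $j$ to $-(i+j)$.

\medskip
{\bf Case 1.} Every edge belongs to $M$.

Then $W\subset\{0,u+t\}$. If $|W|=1$, we may take $W=\{u+t\}$. We have
$|\bar B|+|\bar C|-1=q-m+1$, and the trio is an $H$--chord.

Otherwise the edges are $(0,0)$ and $(u,t)$. Their losses are at least
$h-2\eta_0$ and $h-2\eta_u$, with sum at least $2\theta$. By (\ref{loss}),
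$\theta=\delta=0$ and every loss is zero. So the six components involved in the
two edges have size $h/2$, and all the others are whole cosets. By
(\ref{edge}), $A_0,B_0,C_0$ are cosets of a subgroup $K_0$ of index $2$ in $H$.
Likewise $A_u,B_t,C_{-u-t}$ are cosets of a subgroup $K_1$ of index $2$. Since
$A$ is aperiodic, $K_0\cap K_1=\{0\}$. We obtain (E1) if $K_0=K_1$ and (E3)
otherwise.

\medskip
{\bf Case 2.} Some edge $(i,j)$ is not in $M$.

Apply Lemma \ref{match}(ii), with $x'=i$. The colors at the vertex $-(i+j)$ are
consecutive, so we may take $x=i+1$. Then $(i+1,j-1)$ and $(i+1,j)$ are in $M$.
As $(i+2,j-1)$ cannot be an edge, $i=u-1$. Suppose that $j<t$. The edge
$(u-1,j+1)$ gives $h-1=c(-u-j)\le\eta_{u-1}=1$. Then $|A|=2u$, so $u\ge2$, and
$(u-2,j+1)$ is an edge of a third color. Hence $j=t$.

Let us show that $W=\{u+t-1,u+t\}$. Suppose that $W$ contains some
$k\le u+t-2$. For $u\ge2$, this gives an edge of color at most $u-2$, which is
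impossible. For $u=1$ we have $h=|A|\ge3$, and both ends of $(0,k)$ have weight
$1$. Every loss being zero, this edge is not in $M$. The preceding paragraph
then gives $k=t$, a contradiction.

Thus $\Gamma$ has just three edges. In each finite member the last two
components have sizes $h-1$ and $1$, and the others are whole cosets by
(\ref{loss}). For any two finite members, the two sums in (E2) have $h-1$
elements and lie in the same coset. Both miss the negative of a singleton
component of the third member, which also lies in that coset. So they are
equal.
\end{proof}

\begin{proofof}{\ref{twothird}}
If a generating $2$--set has fragments, then $\kappa=1$ and no subgroup is a
fragment. Hence $|S|\ge3$. Put $R=-(G\setminus(S+T))$. The hypothesis gives
$2|S|-\mu\le|S+T|\le2|R|+2\mu$, so $|R|\ge|S|-\mu$. Thus $(S,T,R)$ satisfies
(D), with $\delta=\mu$. In case (X), $T$ is a generating progression with four
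terms in a group of order $12$, and (i) holds. Otherwise Proposition
\ref{degenerate} and Lemma \ref{simple} give (ii) or (iii). In (iii), $T$ has
at most $h-1+\nu\le h-\mu$ holes.
\end{proofof}

\section{The non-degenerate case}

\subsection{A reduction}

Call a finite generating set $X$ {\em sporadic} if $3\le|X|<n/2$,
$\kappa(X)=|X|$, and $X$ is neither degenerate nor a near-progression. Such a
set satisfies
\begin{equation}\label{spor}
|X+K|>|X|+|K|\quad\mbox{for every finite subgroup }\{0\}\ne K\ne G,
\end{equation}
since otherwise $X+K\ne G$ and $K$ would be a fragment.

\begin{proposition}\label{reduction}
Let $(A,B,C)$ be a primitive trio with $\delta\ge0$ and
$3-\delta\le|A|\le|B|\le|C|$. Assume that $G$ is finite or generated by
$(A-A)\cup(B-B)$. Then one of the following holds:
\begin{itemize}
\item[(a)] The finite members are $(r,\delta-1)$--progressions for some $r$.
\item[(b)] The trio is $H$--simple, with $H=\subgp{A-A}$.
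\item[(c)] The trio is an $H$--chord or is $H$--essential, with $H$ a
hyper-atom of $A$.
\item[(d)] $\delta=0$ and $A$ is sporadic.
\end{itemize}
If some member is sporadic, then (d) holds.
\end{proposition}

\begin{proof}
By Lemmas \ref{nongen} and \ref{gaps}, we may assume that $A$ is generating and
is not an $(r,\delta-1)$--progression. Then $3\le|A|\le(n+1)/3$ and
$\kappa(A)\le|A|-\delta$. If $A$ is degenerate, Proposition \ref{degenerate}
gives (c) or (X). In case (X), Lemma \ref{gaps} applied to the progression $B$
gives (a). If $A$ is non-degenerate, then $\kappa(A)=|A|$ by Proposition
\ref{vos}, and (d) holds.

In (b) and (c), every finite member has at most $h$ holes, by Lemma
\ref{simple} or by the definition of an essential pair. By (\ref{spor}), no
member is sporadic. The same is clear in (a).
\end{proof}

\subsection{Proof of Theorem \ref{near}}

\begin{proposition}\label{sporadic}
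Let $(A,B,C)$ be a trio with $\delta=0$ and $3\le|A|\le|B|\le|C|$. If some
member is sporadic, then $|A|=3$ and $B$ is a translate of $A$.
\end{proposition}

\begin{proof}
Take a counterexample with $|A|+|B|$ minimal. It is primitive, by Lemma
\ref{frag}(i) applied to the sporadic member. By Proposition \ref{reduction},
$A$ is sporadic, and so $B$ is a fragment of $A$. Minimality, applied to the
trio of $A,X$, gives:
\begin{itemize}
\item[($*$)] If $X\subsetneq B$ is a fragment of $A$ with $|X|\ge3$, then
$|A|=3$ and $X$ is a translate of $A$.
\end{itemize}
For $s\in A+B$, let $\rho(s)$ be the number of expressions of $s$.

\medskip
{\bf Case 1.} $|A|\ge4$.

By ($*$) and Lemma \ref{frag}, $\rho\ge2$ and $|B\cap(B+d)|\le2$ for all
$d\ne0$. Put $k=|A|$ and $l=|B|$. Using $\binom\rho2\ge2\rho-3$ and summing
over unordered pairs in $A$, we get
$$2\binom k2\ge\sum_{\{a,a'\}}|(a+B)\cap(a'+B)|
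=\sum_{s\in A+B}\binom{\rho(s)}2\ge2kl-3(k+l).$$
If $l\ge k+1$, this gives $k^2\le3k+3$, which is false. So $l=k$. Therefore
$(B,A,C)$ is also a minimal counterexample, and we may exchange $A$ and $B$ in
all our conclusions. The right side exceeds $\binom k2$, so there is a $d\ne0$
with $|B\cap(B+d)|=2$.

Take any such $d$ and write $B\cap(B+d)=\{p,p+e\}$. Then $B$ contains a
translate of $\{0,d\}+\{0,e\}$, and $B\cap(B+e)$ is a translate of $\{0,d\}$.
By Lemma \ref{frag}(ii), $\{0,d\}$ and $\{0,e\}$ are fragments of $A$. Hence
$2d\ne0$ by (\ref{spor}), and
$$k-2=|A\cap(A+e)|=|A\cap(A+d)|\le2.$$
Thus $k=4$. Sixteen sums take eight values, so $\rho=2$ throughout $A+B$.

Suppose that $e\ne\pm d$. After a translation, $B=\{0,d,e,d+e\}$. The number of
expressions of any $s\in G$ is $f(s)+f(s-d)$, where $f=1_A+1_{A+e}$. This
number is even. So the four-element set on which $f$ is odd is invariant under
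$d$. Then $K=\subgp d$ has order $4$ and $|B+K|\le8$, contrary to (\ref{spor}).

Hence $e=\pm d$, and $B$ contains a three-term progression with difference $d$.
Since $|A\cap(A+d)|=2$, so does $A$. The sum of their middle terms has three
expressions, a contradiction.

\medskip
{\bf Case 2.} $|A|=3$.

\smallskip
{\bf Claim 1.} Two equal sums of three elements of $A$, with repetitions
allowed, have the same terms.

Otherwise, after cancellation, we get one of the relations $2a=2b$, $3a=3b$,
$2a=b+c$, $3a=2b+c$, where $A=\{a,b,c\}$. The first two contradict
(\ref{spor}), with $K=\subgp{a-b}$. The last two make $A$ a near-progression
with difference $a-b$.

\smallskip
{\bf Claim 2.} A fragment $X$ of size $3$ is a translate of $A$, and no
fragment of size $4$ contains $A$.

By Claim 1, distinct translates of $A$ share at most one point. As $|A+X|=6$,
any two of the sets $A+x$, $x\in X$, meet. So the three cyclic differences of
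$X$ lie in $A-A$. Their sum is zero, so by Claim 1 they are $a-b$, $b-c$, $c-a$
in some order, for some labeling of $A$. Thus $X$ is a translate of $A$ or of
$-A$. The latter is excluded by $|A-A|=7$.

If $A\cup\{x\}$ is a fragment of size $4$, then $x+A$ has two points in $A+A$,
say $x+a=a_1+a_2$ and $x+b=b_1+b_2$. Then $a_1+a_2+b=b_1+b_2+a$. By Claim 1,
$a\in\{a_1,a_2\}$, and so $x\in A$. This contradiction proves Claim 2.

\smallskip
It follows that $|B|\ge4$. By ($*$), Claim 2 and Lemma \ref{frag}(iii), we have
$\rho\ge2$. So $3|B|\ge2(|B|+3)$, and $|B|\ge6$. Translate so that
$A=\{0,d,e\}$. Then $|B\cap(B+d)|\ge2|B|-|A+B|=|B|-3\ge3$. By Lemma
\ref{frag}(ii) and ($*$), $B\cap(B+d)$ is a translate of $A$. Hence $|B|=6$,
and $\rho=2$ throughout $A+B$. But $B$ contains a translate of $A+\{0,d\}$, and
this set contains $\{d+e,e,d\}=d+e-A$. So some element has three expressions,
a contradiction.
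\end{proof}

\begin{proofof}{\ref{near}}
If $\kappa(S)<|S|$, apply Proposition \ref{vos}. Otherwise $\mu=0$ and
$\kappa(S)=|S|$. The hypotheses provide a trio $(S,X,Y)$ with deficiency $0$
and $|X|,|Y|\ge3$, where $|X|,|Y|\ge4$ if $|S|=3$. Since $|X|+|Y|=n-|S|\ge7$,
at most one member has size $3$. By Proposition \ref{sporadic}, $S$ is not
sporadic. So it is a near-progression.
\end{proofof}

In \cite{ham}, $\kappa_k$ is given the value $|G|-2k+1$ when the minimum is
over an empty family. This adds to Theorem \ref{near} only $3$--subsets of
$\Z/5\Z$ and $\Z/10\Z$. The former are progressions. A non-degenerate
generating $3$--subset of $\Z/10\Z$ has no difference equal to $5$, and is
therefore an affine image of $\{0,1,2\}$ or $\{0,1,3\}$.

\section{The $(n-3)$--Structure Theorem}

\begin{proofof}{\ref{main}}
The trio $(S,T,R)$ of $S,T$ is primitive, its deficiency is $\mu$, and
$|R|\ge3-\mu$. List its members as $A,B,C$ by increasing size, with $S$ first
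in case of a tie. Then $A=U$ or $A=-U$, and negation changes neither
$\subgp{U-U}$ nor the hyper-atoms. Apply Proposition \ref{reduction}.

Case (a) gives (ii). An $H$--essential trio gives (iii). The other trios in (b)
and (c) give (iv), by Lemma \ref{simple}.

In case (d) we have $\mu=0$. By Proposition \ref{sporadic}, $|A|=3$ and $B=a+A$
for some $a$. As $S$ is one of the two smallest members, our ordering gives
$A=S$. If $B=T$, then $T=a+S$. If $B=R$, then $T\subset G\setminus(-a-S-S)$.
Here $|T|=n-6$ and $|S+S|=|S+R|\ge|R|+\kappa(S)=6$, so the inclusion is an
equality. In both cases (i) holds.
\end{proofof}

\end{document}
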